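\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[small]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\x}{\mathrm{x}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\oC}{\overline{C}}

\title{\textsc{The Maximum Number of Convex Polygons\\ in a Geometric Triangulation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n\geq 64$, we determine the exact maximum number of convex polygons in a
triangulation of $n$ points in general position in the plane. It exceeds the known
maximum for points in convex position by exactly $\lceil n/2\rceil$, and every extremal
triangulation has exactly $\lfloor n/2\rfloor$ hull vertices. If collinear points are
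allowed, the excess is exactly $4\lceil n/2\rceil$ for every $n\geq 85$. Both maxima are
$\Theta(\gamma^n)$, where $\gamma=1.502836\ldots$. This closes the gap between the bound
$\Omega(1.5028^n)$ of van~Kreveld, L\"offler, and Pach (2012) and the bound $O(1.5029^n)$
of Dumitrescu and T\'oth (2017).
\end{abstract}

\section{Introduction} \label{sec:intro}

\paragraph{Convex polygons.}
A set of $n$ points in the plane determines the most convex polygons when it is in convex
position. The question becomes harder if the polygons may only use the edges of a fixed
triangulation. Van~Kreveld, L\"offler, and Pach~\cite{KLP12} introduced this problem.
They constructed triangulations with $\Omega(1.5028^n)$ convex polygons and proved an
upper bound of $O(1.62^n)$. Dumitrescu and T\'oth~\cite{DT17} lowered the upper bound to
$O(1.5029^n)$. One of their steps shows that convex position is optimal up to a factor of
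$2n-5$. Here we find the maximum itself. It turns out that convex position is not optimal,
but falls short only by an additive linear term.

Let $S$ be a set of $n$ points in the plane, not all on a line. A \emph{triangulation} of
$S$ is a plane straight-line graph $T$ on $S$ whose bounded faces are triangles that tile
$\conv(S)$. A \emph{convex polygon} of $T$ is a cycle of $T$ that bounds a convex region.
Angles equal to $\pi$ are permitted, and we identify the cycle with the closed region.
Let $C(T)$ be the number of convex polygons of $T$. We consider three maxima of $C(T)$
over $n$-vertex triangulations:
\begin{itemize} \itemsep 0pt
\item $C_\x(n)$, for points in convex position (the corners of a convex $n$-gon);
\item $C(n)$, for points in general position (no three collinear), as in~\cite{DT17};
\item $\oC(n)$, for arbitrary points, as in~\cite{KLP12}.
\end{itemize}
Adding edges destroys no polygon, so the maxima over all plane straight-line graphs are
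the same.

The first of these quantities is known: $C_\x(n)$ is the number of subtrees of the tree
formed by the first $n-2$ nodes in a breadth-first search of the infinite $3$-regular
tree (Theorem~\ref{thm:greedy}). Its growth rate is
\[
\gamma=\lim_{k\to\infty}\lambda_k^{1/2^k}=1.502836\ldots,
\qquad\text{where } \lambda_0=1 \text{ and } \lambda_{k+1}=\lambda_k^2+1 .
\]

\paragraph{Our results.}
We determine the other two quantities for all but finitely many $n$.

\begin{theorem}\label{thm:main}
For every $n\geq 64$, we have
\[ C(n)=C_\x(n)+\lceil n/2\rceil . \]
Every triangulation of $n$ points in general position that attains this value has exactly
$\lfloor n/2\rfloor$ hull vertices.
\end{theorem}

\begin{theorem}\label{thm:collinear}
For every $n\geq 85$, we have $\oC(n)=C_\x(n)+4\lceil n/2\rceil$.
\end{theorem}

Figure~\ref{fig:crown} shows the constructions. As an example of Theorem~\ref{thm:main},
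for $k\geq 5$ we get
\[
C(3\cdot 2^k)=\lambda_k^3+3\sum_{j=1}^k 2^{k-j}(\lambda_j-1)+3\cdot 2^{k-1}.
\]
The proof also settles the variant, considered in~\cite{KLP12}, that counts only
\emph{empty} polygons, those with no vertex in their interior.

\begin{corollary}\label{cor:main}
Let $n\geq 85$. Then $0.915\,\gamma^n\leq C(n)\leq\oC(n)\leq(1+o(1))\,\gamma^n$.
The maximum number of empty convex polygons in an $n$-vertex triangulation is exactly
$C_\x(n)$.
\end{corollary}

The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:collinear} hold for all
$n\geq 6$ and all $n\geq 10$, respectively. Some restriction on $n$ is necessary, since
$C(4)=4$ and $C_\x(4)=3$. We do not know whether the formula of Theorem~\ref{thm:main}
holds for $6\leq n\leq 63$, or that of Theorem~\ref{thm:collinear} for $10\leq n\leq 84$.

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[scale=1.25]
\foreach \r/\s in {1.366/0,1.732/4.4}{
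  \begin{scope}[xshift=\s cm]
  \foreach \a in {0,60,...,300}{
    \fill[gray!35] (\a-30:\r)--(\a:1)--(\a+30:\r)--cycle;}
  \foreach \a in {0,60,...,300}{
    \draw (\a:1)--(\a+30:\r)--(\a+60:1);
    \draw (\a-30:\r)--(\a+30:\r);
    \draw[very thick] (\a:1)--(\a+60:1);
    \fill (\a:1) circle (1.3pt);
    \fill (\a+30:\r) circle (1.3pt);}
  \draw (0:1)--(120:1)--(240:1)--cycle;
  \end{scope}}
\end{tikzpicture}
\caption{The constructions for $n=12$, where $C_\x(12)=143$. The dual tree of the white
faces has $143$ subtrees, and the polygon $Q$ is drawn in bold. Left: $143+6$ convex
polygons, all of which survive a perturbation to general position. Right: $143+24$ convex
polygons, using collinear points.}
\label{fig:crown}
\end{figure}

\paragraph{Related work.}
The case of convex position has been studied under other names. There, the convex polygons
are the cycles of a maximal outerplanar graph, or equivalently the subtrees of its dual
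tree. De~Mier and Noy~\cite{MN12} showed that the maximum number of cycles in an
outerplanar graph has growth rate $\gamma$, a constant that goes back to Aho and
Sloane~\cite{AS73}. The trees of bounded degree with the most subtrees were identified by
Sz\'ekely and Wang~\cite{SW07} and by Kirk and Wang~\cite{KW08}; see also~\cite{ZZGW13}.
Disanto and Rosenberg~\cite{DR17} met the same recurrences in phylogenetics. Combining the
estimates of~\cite{MN12} with the reductions of~\cite{DT17} places $C(n)$ between
$\Omega(\gamma^n)$ and $O(n\gamma^n)$. We know of no sharper earlier bounds. For other
extremal counts in triangulations, such as star-shaped polygons and monotone paths,
see~\cite{DLST16}.

We borrow from~\cite{KLP12} the idea of counting the polygons around a fixed point.
The forest in Subsection~\ref{subsec:around} is a recursive form of the radial projection
of~\cite[Sec.~2.1]{DT17}. What is new is the use of a single central point, the structure
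of near-extremal triangulations, and the constructions.

\section{Upper bounds} \label{sec:upper}

\paragraph{Section outline.}
Subsection~\ref{subsec:convex} recalls the case of convex position. We then bound the
number of convex polygons that contain a given point $o$ (Subsection~\ref{subsec:around}),
and choose $o$ so that few polygons avoid it (Subsection~\ref{subsec:avoid}). Consequently,
if $C(T)\geq C_\x(n)$, then the first bound is nearly tight. This forces $T$ to be a convex
polygon with a triangle on each side, up to one extra vertex
(Subsection~\ref{subsec:structure}). In such a triangulation the convex polygons can be
counted directly (Subsection~\ref{subsec:count}).

Collinear points are allowed unless we say otherwise, and a \emph{face} is a closed bounded
face. We use the following properties of a convex polygon $A$ of $T$, all immediate from the
fact that $A$ is a convex union of faces.
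\begin{enumerate}[(P1)] \itemsep 0pt
\item $A=\conv(A\cap S)$. If $A$ meets the interior of a face, it contains that face.
\item If $A$ contains an edge $e$ but not a face $\Delta$ incident to $e$, then $A$ has no
point strictly on the same side of the line through $e$ as $\Delta$.
\item If $A$ covers an angle greater than $\pi$ at a vertex $v$, then $v$ is interior to $A$,
and $A$ contains all neighbors of $v$.
\end{enumerate}

\subsection{Points in convex position} \label{subsec:convex}

Write $s(D)$ for the number of nonempty subtrees of a tree $D$. The dual trees of the
triangulations of a convex $n$-gon are exactly the trees with $n-2$ nodes and maximum degree
at most~$3$. The convex polygons correspond to the subtrees, so $C_\x(n)$ is the maximum of
$s(D)$ over these trees. Let $G_k$ be the tree formed by the first $k$ nodes in a
breadth-first search of the infinite $3$-regular tree.

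\begin{theorem}[Kirk and Wang~\cite{KW08}; see also~\cite{ZZGW13}]\label{thm:greedy}
Among the trees with $k$ nodes and maximum degree at most $3$, the tree $G_k$ has the largest
number of subtrees. Thus $C_\x(n)=s(G_{n-2})$.
\end{theorem}

For $n=3,\ldots,12$ the values are $1,3,6,11,17,28,40,63,90,143$. (The entries $18,29,45$
listed for $n=7,8,9$ in the preprint of~\cite{DT17} come from a recurrence that gives only
an upper bound.) We need the following estimate, which is a slight numerical refinement of
one in~\cite{MN12}. It is verified in Appendix~\ref{sec:numeric}.

\begin{lemma}\label{lem:lower}
Let $n\geq 14$. Then $C_\x(n)\geq 0.95\,\gamma^n$ if $n$ is even, and
$C_\x(n)\geq 0.915\,\gamma^n$ if $n$ is odd.
\end{lemma}

Put $F_0(x)=x$ and $F_{k+1}(x)=F_k(x)^2+1$, and for $x\geq 1$ let
\[ g(x)=\lim_{k\to\infty}F_k(x)^{1/2^k}. \]
In particular, $g(1)=\gamma$. Part~(i) of the next lemma is known~\cite{AS73,DR17}.

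\begin{lemma}\label{lem:g}
For $x,y\geq 1$, the following hold.
\begin{enumerate}[\rm (i)] \itemsep 0pt
\item The limit $g(x)$ exists, $x\leq g(x)\leq x+1/x$, and $g(x^2+1)=g(x)^2$.
\item $g(xy+1)\leq g(x)\,g(y)$.
\item $g(3)\leq 0.935\,\gamma\,g(2)$, and $g(x+1)\leq 0.87\,\gamma\,g(x)$ for $x\geq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h(x)=x+1/x$ satisfies $h(x^2+1)\leq h(x)^2$. So $h(F_k(x))^{1/2^k}$ decreases
with $k$, while the smaller quantity $F_k(x)^{1/2^k}$ increases. Together with
$F_k(x^2+1)=F_{k+1}(x)$, this gives~(i). The polynomial $F_k$ has nonnegative coefficients,
so $F_k(\sqrt{xy})^2\leq F_k(x)F_k(y)$ by the Cauchy--Schwarz inequality. Hence
$g(xy+1)=g(\sqrt{xy})^2\leq g(x)g(y)$, which is~(ii). Part~(iii) is verified in
Appendix~\ref{sec:numeric}.
\end{proof}

\subsection{Polygons that contain a given point} \label{subsec:around}

Call a point $o$ \emph{generic} if it is interior to $\conv(S)$ and lies on no line through
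two points of $S$. Fix such a point, and let $N(o)$ be the number of convex polygons of $T$
that contain it. A point is \emph{beyond} a line, or an edge, if that line, or the line
through the edge, strictly separates it from $o$.

For $u,u'\in S$, the \emph{sector} $\sigma(u,u')$ is the open region swept counterclockwise
from the ray $ou$ to the ray $ou'$. A sector is \emph{empty} if it contains no point of $S$.
A \emph{screen} of a sector $\sigma$ of angle less than $\pi$ is an edge of $T$ that meets
both bounding rays and has all points of $S\cap\sigma$ beyond it. Distinct screens are
disjoint inside $\sigma$, so all rays from $o$ in $\sigma$ meet them in the same order.

\begin{lemma}\label{lem:pivot}
Let $\sigma$ be a nonempty sector that has a screen, and let $xy$ be its screen farthest
from $o$. Then there is a face $xyv$ with $v$ beyond $xy$, and $v\in\sigma$. Every convex
polygon that contains $o$ and a point of $S\cap\sigma$ contains $v$.
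\end{lemma}

\begin{proof}
Some point of $S$ is beyond $xy$, so the face $\Delta=xyv$ exists. Suppose that
$v\notin\sigma$. Then $\sigma$ contains no vertex of $\Delta$, so all rays from $o$ in
$\sigma$ leave $\Delta$ through the same edge. The only points of $S$ in $\Delta$ are its
vertices, so that edge is a screen farther than $xy$, a contradiction. Finally, a segment
from $o$ to a point of $S\cap\sigma$ crosses $xy$ and enters the interior of $\Delta$, so the
last statement follows from~(P1).
\end{proof}

We call $v$ the \emph{pivot} of $\sigma=\sigma(u,u')$, and we call $\sigma(u,v)$ and
$\sigma(v,u')$ the \emph{children} of $\sigma$. The edge $xy$ is a screen of both children.

The vertices of the face $f$ containing $o$ determine three \emph{root} sectors
$\rho_1,\rho_2,\rho_3$, each with an edge of $f$ as a screen. Splitting nonempty sectors
recursively gives a forest of three binary trees, whose leaves are $n$ empty sectors.
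Each point of $S$, other than the vertices of $f$, is the pivot of exactly one sector of the
forest. The two points that define a sector are vertices of $f$ or pivots of its ancestors.

A \emph{selection} is a set of pivots that, together with the pivot of a sector, contains the
pivots of all its ancestors. Let $p(\sigma)$ be the number of selections in the tree rooted at
$\sigma$, including the empty selection. Then $p(\sigma)=1$ if $\sigma$ is empty, and
\[ p(\sigma)=p(\sigma')\,p(\sigma'')+1 \]
if $\sigma$ has children $\sigma'$ and $\sigma''$. The whole forest has
$R=p(\rho_1)p(\rho_2)p(\rho_3)$ selections. A sector is \emph{thin} if it has exactly one
nonempty child. The \emph{penalty} of a thin sector is $0.935$ if it contains exactly two
points of $S$, and $0.87$ if it contains more.

\begin{lemma}\label{lem:forest}
The pivots in a convex polygon containing $o$ form a selection, and this selection
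determines the polygon. Moreover,
\[ N(o)\leq R\leq \Pi\,\gamma^n, \]
where $\Pi$ is the product of the penalties of all thin sectors. If some root sector is empty,
then $R\leq\gamma^{n-1}$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:pivot} and~(P1), and it gives $N(o)\leq R$.
Let $|\sigma|$ be the number of leaves in the tree rooted at $\sigma$, and let $\Pi(\sigma)$
be the product of the penalties in that tree. We claim that
\[ g(p(\sigma))\leq\Pi(\sigma)\,\gamma^{|\sigma|}. \]
For a leaf this reads $g(1)\leq\gamma$. The induction step is Lemma~\ref{lem:g}(ii) if
$\sigma$ is not thin. If $\sigma$ is thin with nonempty child $\sigma'$, then
$p(\sigma)=p(\sigma')+1$, where $p(\sigma')=2$ if $\sigma$ contains two points and
$p(\sigma')\geq 3$ otherwise. The step is then Lemma~\ref{lem:g}(iii).

Now use $p\leq g(p)$ and multiply over the three roots. An empty root contributes the factor
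$1$ in place of $\gamma$.
\end{proof}

\subsection{Polygons that avoid a central point} \label{subsec:avoid}

A \emph{side} of a convex polygon is a maximal segment of its boundary. In general position,
every side is an edge of $T$.

\begin{lemma}\label{lem:side}
Let $x,y\in S$, and let $H$ be an open half-plane bounded by the line $xy$ that contains $j$
points of $S$. At most $\gamma^{j+1}$ convex polygons of $T$ have $xy$ as a side and their
interior in $H$.
\end{lemma}

\begin{proof}
Assume that there is such a polygon. The subgraph of $T$ induced by
$S'=\{x,y\}\cup(S\cap H)$, together with the segment $xy$, is a plane straight-line graph.
Complete it to a triangulation $T'$ of $S'$. All the polygons in question are convex polygons
of $T'$, and they contain the face incident to the hull edge $xy$. For a generic point in that
face, the root sector determined by $x$ and $y$ is empty. Since $|S'|=j+2$,
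Lemma~\ref{lem:forest} gives the bound.
\end{proof}

\begin{lemma}\label{lem:center}
There is a generic point $o$ such that
\[ C(T)-N(o)\leq L\,\gamma^{\,n+1-\lceil n/3\rceil}, \]
where $L=3n-6$ if $S$ is in general position, and $L=\binom n2$ otherwise.
\end{lemma}

\begin{proof}
We follow the usual proof of the centerpoint theorem. Consider the open half-planes that are
bounded by a line through two points of $S$ and contain more than $2n/3$ points of $S$. Any
three of them share a point of $S$. Being open, they also share an interior point of
$\conv(S)$. By Helly's theorem, all these half-planes and the interior of $\conv(S)$ have a
common point. The intersection is open, so it contains a generic point $o$.

A convex polygon that avoids $o$ has a side whose line separates $o$ from the interior of the
polygon. By the choice of $o$, at most $\lfloor 2n/3\rfloor=n-\lceil n/3\rceil$ points of $S$
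are beyond that line. There are at most $L$ choices for the side, and Lemma~\ref{lem:side}
applies to each.
\end{proof}

Call the pair $(T,o)$ \emph{rich} if $n$ is even and $N(o)>0.905\,\gamma^n$, or $n$ is odd and
$N(o)>0.87\,\gamma^n$.

\begin{corollary}\label{cor:rich}
Suppose that $n\geq 85$, or that $n\geq 64$ and $S$ is in general position. If
$C(T)\geq C_\x(n)$, then $(T,o)$ is rich for some generic point $o$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:center} and Fact~\ref{fact:threshold} in Appendix~\ref{sec:numeric}, there
is a generic point with $N(o)>C(T)-0.045\,\gamma^n$. Now apply Lemma~\ref{lem:lower}.
\end{proof}

\subsection{The structure of a rich pair} \label{subsec:structure}

In this subsection and the next, $(T,o)$ is rich. Write $n=2m+\tau$ with $\tau\in\{0,1\}$.

\begin{lemma}\label{lem:shape}
No root sector is empty. If $n$ is even, no sector is thin. If $n$ is odd, exactly one sector
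is thin, and it contains exactly two points of $S$.
\end{lemma}

\begin{proof}
An empty root would give $N(o)\leq\gamma^{n-1}<0.67\,\gamma^n$. So each of the $n$ leaves has a
parent. The parent is either a sector with a single point, which has two leaf children, or a
thin sector, which has one. Hence the number of thin sectors has the parity of $n$. For even
$n$, two thin sectors would give $\Pi\leq 0.935^2<0.905$. For odd $n$, three thin sectors would
give $\Pi\leq 0.935^3<0.87$, and a thin sector with more than two points would give
$\Pi\leq 0.87$. Each of these contradicts Lemma~\ref{lem:forest}.
\end{proof}

Call a sector of the forest \emph{terminal} if it is the thin sector, or if it contains a single
point of $S$ and is not a child of the thin sector. There are $m\geq 3$ terminal sectors. They
are disjoint, and their closures cover the plane. List them counterclockwise as
$\sigma_i=\sigma(q_i,q_{i+1})$, with indices modulo $m$. Let $z_i$ be the pivot of $\sigma_i$,
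and call $B_i=S\cap\sigma_i$ a \emph{block}. Then $B_i=\{z_i\}$, except that for odd $n$ the
thin sector contains one more point $w$. After a reflection and a renumbering, we may assume in
this case that
\[ B_1=\{z_1,w\}\qquad\text{and}\qquad w\in\sigma(z_1,q_2). \]
The \emph{states} of $B_i$ are the selections in $\sigma_i$. They are $\emptyset$ and $\{z_i\}$,
and also $\{z_1,w\}$ when $i=1$ and $n$ is odd. The key step is that any two blocks can be set
independently.

\begin{lemma}\label{lem:free}
Let $i\neq j$, and let $X_i$ and $X_j$ be states of $B_i$ and $B_j$. Then some convex polygon $A$
contains $o,q_i,q_{i+1},q_j,q_{j+1}$ and satisfies $A\cap B_i=X_i$ and $A\cap B_j=X_j$.
\end{lemma}

\begin{proof}
Choose one of the $R$ selections uniformly at random. Given that the pivots of all proper
ancestors of a sector $\sigma$ are selected, the part of the selection inside $\sigma$ is
uniform, and it is independent of the part outside. In particular, the pivot of $\sigma$ is then
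selected with probability $1-1/p(\sigma)$.

Every proper ancestor of a terminal sector has two nonempty children. By induction, the $k$th
ancestor has $p\geq 3\cdot2^k-1$. Furthermore,
\[
\prod_{k=1}^{K}\left(1-\frac1{3\cdot 2^k-1}\right)
=\prod_{k=1}^{K}\frac{2\,(3\cdot 2^{k-1}-1)}{3\cdot 2^k-1}
=\frac{2^{K+1}}{3\cdot 2^K-1}>\frac23 .
\]
So with probability at least $4/9$, the pivots of all proper ancestors of $\sigma_i$ and of
$\sigma_j$ are selected. Given this event, the states of $B_i$ and $B_j$ are independent and
uniform. The event thus occurs together with the prescribed states with probability at least
$\frac49\cdot\frac14=\frac19$ for even $n$, and at least $\frac49\cdot\frac16=\frac2{27}$ for
odd $n$.

If one of these selections comes from a convex polygon containing $o$, that polygon has the
required properties. Otherwise Lemma~\ref{lem:forest} gives
$N(o)\leq\frac89\gamma^n<0.905\,\gamma^n$ for even $n$, and
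$N(o)\leq\frac{25}{27}\cdot0.935\,\gamma^n<0.87\,\gamma^n$ for odd $n$. This contradicts
richness.
\end{proof}

Let $\ell_i$ be the line $q_iq_{i+1}$, and for odd $n$ let $\ell'$ be the line $z_1q_2$.

\begin{lemma}\label{lem:crown}
The following hold.
\begin{enumerate}[\rm (a)] \itemsep 0pt
\item Each triangle $\Delta_i=q_iq_{i+1}z_i$ is a face. For odd $n$, so is $\Delta'=z_1q_2w$.
\item The points of $S$ beyond $\ell_i$ are exactly those of $B_i$. For odd $n$, the only point
of $S$ beyond $\ell'$ is $w$.
\item $Q=q_1q_2\ldots q_m$ is an empty convex polygon of $T$, and all its angles are less
than~$\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v\in B_i$, and let $xyv$ be the face given by Lemma~\ref{lem:pivot} for the sector whose
pivot is $v$. We claim that the closed angle $xoy$ contains no point $u$ of another block $B_j$.
If $u$ lies in the triangle $oxy$, then every convex polygon containing $o$ and $v$ contains $x$
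and $y$, and hence $u$. This contradicts Lemma~\ref{lem:free} with $X_i=B_i$ and $X_j=\emptyset$.
If $u$ is beyond $xy$, then the segment $ou$ enters the interior of $xyv$, so every convex polygon
containing $o$ and $u$ contains $v$. This contradicts Lemma~\ref{lem:free} with $X_i=\emptyset$
and $X_j=B_j$.

In the angular order around $o$, the point just before $q_i$ and the point just after $q_{i+1}$
belong to other blocks. By the claim, $x$ and $y$ therefore lie in the closure of $\sigma_i$. For
$v=z_i$, this forces $xy=q_iq_{i+1}$. For $v=w$, it leaves $xy=z_1q_2$ or $xy=q_1q_2$. The second
option is impossible, since the face beyond $q_1q_2$ is $\Delta_1$.

(b) The edge $q_iq_{i+1}$ is a screen of $\sigma_i$, so $B_i$ is beyond $\ell_i$. For $j\neq i$,
apply Lemma~\ref{lem:free} with $X_i=\emptyset$ and $X_j=B_j$. The resulting polygon contains
$q_iq_{i+1}$ but not $\Delta_i$. By~(P2), no point of $B_j\cup\{q_j,q_{j+1}\}$ is beyond $\ell_i$.
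The statement about $\ell'$ follows in the same way, with $X_1=\{z_1\}$ and the face $\Delta'$.

(c) By~(b), no $q_j$ is beyond any $\ell_i$, so $Q$ is convex. Every other point of $S$ is beyond
some $\ell_i$, so $Q$ is empty. Finally $\ell_i\neq\ell_{i+1}$, because $B_i\neq B_{i+1}$.
\end{proof}

\subsection{Counting the polygons of a rich pair} \label{subsec:count}

Let $D$ be the set of faces consisting of the $m-2$ faces in $Q$, the faces $\Delta_i$, and, for
odd $n$, the face $\Delta'$. These $n-2$ faces triangulate a simple polygon $U$ with vertex set
$S$. We identify $D$ with the dual tree of this triangulation, so that $s(D)\leq C_\x(n)$.

Call a convex polygon of $T$, or a subtree of $D$, \emph{inner} if it contains a face of $Q$, and
\emph{outer} otherwise. The tree $D$ has exactly $m+2\tau$ outer subtrees.

\begin{lemma}\label{lem:inner}
The faces of $D$ contained in an inner polygon form an inner subtree, and this subtree determines
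the polygon. Hence there are at most $s(D)-m-2\tau$ inner polygons.
\end{lemma}

\begin{proof}
Let $A$ be an inner polygon. Then $A\cap Q$ is a convex polygon, and its faces form a subtree.
Suppose that $A$ contains a point $v\in B_i$. By Lemma~\ref{lem:crown}(b), the segment from an
interior point of $A\cap Q$ to $v$ crosses no line $\ell_j$ with $j\neq i$. It therefore leaves
$Q$ through the relative interior of $q_iq_{i+1}$, and $A$ contains both faces incident to that
edge. If $v=w$, then $A$ also contains $\Delta'$. Thus the faces of $D$ in $A$ form a subtree, and
their vertices are all the points of $A\cap S$. By~(P1), they determine $A$.
\end{proof}

A \emph{pocket polygon} is a convex polygon of $T$ that contains no face of $D$.

\begin{lemma}\label{lem:pocket}
There are at most $m+2\tau$ pocket polygons. If $S$ is in general position, there are at most
$m+\tau$, and each of them is a face.
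\end{lemma}

\begin{proof}
Put $t_i=z_i$, except that $t_1=w$ for odd $n$. The segment $ot_i$ lies in $U$. By
Lemma~\ref{lem:crown}(b), $t_i$ is the only point of $S$ beyond $\ell_i$ or $\ell'$, so the ray
$ot_i$ leaves $\conv(S)$ at $t_i$. The interior of a pocket polygon thus avoids all these rays,
and the polygon lies in the closure of some sector $\sigma(t_{i-1},t_i)$.

With one exception, such a closed sector contains just three points $t_{i-1},q_i,t_i$ of $S$. It
then contains at most one pocket polygon, which is a face. The exception occurs for odd $n$ and
$i=1$, where the points are $z_m,q_1,z_1,w$. Three faces on these four points would surround one
of them, whereas each of the points is incident to a face of $D$. So this sector contains at most
two faces outside $D$. The only other possible pocket polygon in it is their union.

It remains to show that in general position this union is not convex. Suppose that it is a convex
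quadrilateral. Each of $z_mq_1$, $q_1z_1$, and $z_1w$ is an edge of a face in $D$, and so it is a
side of the quadrilateral. Therefore $q_1w$ or $z_1z_m$ is an edge of $T$, and the angles of $U$
at $q_1$ and at $z_1$ both exceed~$\pi$. Apply Lemma~\ref{lem:free} to $B_m$ and $B_1$.
\begin{itemize} \itemsep 0pt
\item With $X_m=\{z_m\}$ and $X_1=\{z_1\}$, we obtain a polygon that covers the angle of $U$ at
$q_1$ and avoids $w$. By~(P3), $q_1w$ is not an edge.
\item With $X_m=\emptyset$ and $X_1=\{z_1,w\}$, we obtain a polygon that covers the angle of $U$
at $z_1$ and avoids $z_m$. By~(P3), $z_1z_m$ is not an edge.
\end{itemize}
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $5m+6\tau$ outer polygons, and hence
\[ C(T)\leq s(D)+4\lceil n/2\rceil . \]
If $S$ is in general position and has $h$ hull vertices, then
\[ C(T)\leq s(D)+n-h \qquad\text{and}\qquad n-h\leq\lceil n/2\rceil . \]
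\end{lemma}

\begin{proof}
Let $A$ be an outer polygon that is not a pocket polygon. There are two possibilities, and
in each we apply (P2) and Lemma~\ref{lem:crown}(b).
\begin{itemize} \itemsep 0pt
\item $A$ contains some $\Delta_i$. Then $A\cap S\subseteq B_i\cup\ell_i$, and we say that $A$ has
\emph{type}~$i$.
\item $A$ contains $\Delta'$ but no $\Delta_i$. Then $A\cap S\subseteq\{w\}\cup\ell'$, and we say
that $A$ is \emph{special}.
\end{itemize}

\emph{General position.} Each of the lines $\ell_i$ and $\ell'$ contains only two points of $S$.
So there is one polygon of each type, except that for odd $n$ there may be two of type~$1$. For
odd $n$ there is also one special polygon. This makes at most $m+2\tau$ polygons. By
Lemma~\ref{lem:pocket}, the pocket polygons are the faces outside $D$, and there are at most
$m+\tau=\lceil n/2\rceil$ of them. Since $T$ has $2n-2-h$ faces, their number is $n-h$. Adding the
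bound of Lemma~\ref{lem:inner} gives $C(T)\leq s(D)+n-h$.

\emph{Arbitrary position.} A point of $S\cap\ell_i$ other than $q_i$ and $q_{i+1}$ is beyond
$\ell_{i-1}$ or $\ell_{i+1}$, so it belongs to $B_{i-1}\cup B_{i+1}$. For even $n$, a polygon of
type $i$ is thus determined by which of $z_{i-1}$ and $z_{i+1}$ it contains. Together with the
pocket polygons, this gives at most $4m+m$ outer polygons.

Now let $n$ be odd. We make three observations, all based on Lemma~\ref{lem:crown}(b).
First, $z_2\notin\ell_1$, because the part of $\ell_1$ past $q_2$ is beyond $\ell'$.
Second, $z_1\notin\ell_2$, because otherwise $\ell'=\ell_2$, and $z_2$ would be beyond $\ell'$.
Third, the point $q_2$ splits $\ell'$ into an open ray beyond $\ell_1$ and an open ray beyond
$\ell_2$, so $S\cap\ell'\subseteq\{z_1,q_2,z_2\}$. The table lists the points that a polygon may
contain in addition to the vertices of $\Delta_i$ or $\Delta'$.
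\begin{center}
\begin{tabular}{|l|c|c|c|c|c|} \hline
type & $1$ & $2$ & $3\leq i\leq m-1$ & $m$ & special\\ \hline
optional points & $z_m,w$ & $w,z_3$ & $z_{i-1},z_{i+1}$ & $z_{m-1},z_1,w$ & $z_2$\\ \hline
polygons, at most & $4$ & $4$ & $4$ & $6$ & $2$\\ \hline
\end{tabular}
\end{center}
For type $m$, note that if $z_1$ and $w$ are both available, then they lie on the same ray of
$\ell_m$ from $q_1$, so only three of their four subsets can occur. Together with at most $m+2$
pocket polygons, there are at most $4(m-1)+6+2+(m+2)=5m+6$ outer polygons.

For both parities, Lemma~\ref{lem:inner} now gives $C(T)\leq s(D)+4m+4\tau$.
\end{proof}

\section{Matching constructions} \label{sec:lower}

\begin{lemma}\label{lem:construction}
We have $C(n)\geq C_\x(n)+\lceil n/2\rceil$ for $n\geq 6$, and
$\oC(n)\geq C_\x(n)+4\lceil n/2\rceil$ for $n\geq 10$.
\end{lemma}

\begin{proof}
Write $n=2m+\tau$ as before, and put $\varphi=2\pi/m$. All nodes of $G_{2m-2}$ have degree $1$
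or~$3$, and deleting its $m$ leaves gives a tree with $m-2$ nodes. Triangulate a regular $m$-gon
$Q=q_1\ldots q_m$ so that this is its dual tree. On the outside of each side $q_iq_{i+1}$, erect an
isosceles triangle with apex $t_i$ and base angles $\theta$, where
\[ \varphi/2<\theta\leq\varphi \qquad\text{and}\qquad \theta<\pi/2 . \]
The faces so far have dual tree $G_{2m-2}$. Their union has angle $\pi-\varphi+2\theta>\pi$ at
each $q_i$. Adding the edges $t_{i-1}t_i$ therefore gives a triangulation whose hull is the regular
polygon $t_1\ldots t_m$; see Fig.~\ref{fig:crown}.

For even $n$, put $z_i=t_i$. For odd $n$, choose the numbering so that $G_{2m-1}$ arises by
attaching a node to the leaf $q_1q_2t_1$. Put $w=t_1$ and $z_i=t_i$ for $i\geq 2$. The two
constructions differ in the choice of $\theta$ and of the last vertex $z_1$.

\medskip
\emph{Construction 1 ($m\geq 3$).} Take $\theta<\varphi$. For odd $n$, place $z_1$ inside the
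triangle $q_1q_2w$ so that the angles of the triangle $q_1q_2z_1$ at $q_1$ and $q_2$ are less than
$\varphi-\theta$. Join $z_1$ to $q_1$, $q_2$, and $w$.

\medskip
\emph{Construction 2 ($m\geq 5$).} Take $\theta=\varphi$, so that $t_i$ lies on the lines
$q_{i-1}q_i$ and $q_{i+1}q_{i+2}$. For odd $n$, subdivide the edge $q_1w$ by a vertex $z_1$ close to
$q_1$, and join $z_1$ to $q_2$ and $z_m$. Then slide $z_2=t_2$ towards $q_3$ until it lies on the
line $z_1q_2$. If $z_1$ is close enough to $q_1$, this motion is small. The result is then still a
triangulation with hull vertices $t_1,\ldots,t_m$.

\medskip
In both constructions, define $\Delta_i$, $\Delta'$, $D$, and the terms inner and outer as in
Section~\ref{sec:upper}. Then $D$ is isomorphic to $G_{n-2}$, so $s(D)=C_\x(n)$ by
Theorem~\ref{thm:greedy}.

\medskip
\emph{Inner polygons.} Let $X$ be an inner subtree of $D$, and call a vertex \emph{present} if it
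belongs to a face of $X$. Let $A_X$ be the union of the faces of $X$ and of those faces outside $D$
whose three vertices are present. The latter faces can be added one by one, each along two
consecutive boundary edges, so $A_X$ is a simple polygon. We check that none of its angles
exceeds~$\pi$. This is clear at the hull vertices $t_i$.

In Construction~1, a present vertex $q_i$ is interior to $A_X$ if both $t_{i-1}$ and $t_i$ are
present. Otherwise its angle is less than $(\pi-\varphi)+\theta+(\varphi-\theta)=\pi$. For odd $n$,
the vertex $z_1$ is interior if $w$ is present, and otherwise it lies on no face of $A_X$ but
$\Delta_1$.

In Construction~2 with $n$ even, $q_i$ is either interior or has angle at most
$(\pi-\varphi)+\theta=\pi$. For odd $n$ the same holds at $q_3,\ldots,q_m$. The other three
vertices are as follows.
\begin{itemize} \itemsep 0pt
\item $q_1$ is interior if $z_m$ and $z_1$ are present. Otherwise its angle is at most $\pi$, since
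the triples $q_m,q_1,z_1$ and $z_m,q_1,q_2$ are collinear.
\item $q_2$ is interior if $w$ and $z_2$ are present. Otherwise its angle is at most $\pi$, since the
triples $z_1,q_2,z_2$ and $w,q_2,q_3$ are collinear.
\item $z_1$ is interior if $z_m$ and $w$ are present. If $w$ is absent, its angle is at most that of
the triangle $z_mq_2z_1$. If $z_m$ is absent, its angle is at most $\pi$, since $q_1,z_1,w$ are
collinear.
\end{itemize}
So $A_X$ is convex. The faces of $D$ in $A_X$ are exactly those of $X$, so we obtain
$C_\x(n)-m-2\tau$ distinct inner polygons.

\medskip
\emph{Outer polygons.} Construction~1 has $2m+2\tau$ faces outside $Q$, and for odd $n$ it also has
the triangle $q_1q_2w$. This brings the total to $C_\x(n)+m+\tau$. All the polygons counted have all
their angles less than $\pi$, so they survive a small perturbation to general position.

In Construction~2, each $\Delta_i$ lies in four outer triangles with apex $t_i$ and base on the line
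$q_iq_{i+1}$. The base runs from $t_{i-1}$ or $q_i$ to $q_{i+1}$ or $t_{i+1}$. There are also the
$m$ triangles $t_{i-1}q_it_i$, which makes $5m$. For odd $n$, this count includes the triangles
$q_1q_2w$ and $z_mq_2w$, and the two further triangles $q_1q_2z_1$ and $z_mq_2z_1$ would be added
to it, except that only those two of the four triangles with apex $t_1$ survive the sliding of
$z_2$. Thus $5m$ triangles remain after this exchange. In addition there are the six triangles
\[
q_mz_1z_m,\quad z_{m-1}z_1z_m,\quad z_1q_2w,\quad z_1z_2w,\quad z_mq_1z_1,\quad z_mz_1w .
\]
So there are at least $5m+6\tau$ outer polygons, and the total is at least $C_\x(n)+4m+4\tau$.
\end{proof}

\paragraph{Proof of Theorems~\ref{thm:main} and~\ref{thm:collinear}.}
The lower bounds are Lemma~\ref{lem:construction}. In either setting, let $T$ be an extremal
triangulation. Then $C(T)\geq C_\x(n)$, so by Corollary~\ref{cor:rich} the pair $(T,o)$ is rich for
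some $o$. Since $s(D)\leq C_\x(n)$, Lemma~\ref{lem:count} gives the upper bounds. In general
position, equality forces $n-h=\lceil n/2\rceil$, that is, $h=\lfloor n/2\rfloor$.
\qed

\paragraph{Proof of Corollary~\ref{cor:main}.}
The first statement follows from Lemmas~\ref{lem:lower}, \ref{lem:forest}, and~\ref{lem:center}.
In convex position every polygon is empty, so $C_\x(n)$ empty convex polygons can be attained.
Suppose that $T$ has more. By Corollary~\ref{cor:rich}, $(T,o)$ is rich for some $o$. If $U$ is
convex, then $D$ contains all faces of $T$, and $C(T)\leq s(D)\leq C_\x(n)$, a contradiction. So $U$
has a reflex vertex $v$. At least $2^{m-2}$ subtrees of $D$ contain all faces of $Q$ and all faces of
$D$ at $v$. By~(P3), none of them corresponds to an empty polygon in Lemma~\ref{lem:inner}. By
Lemma~\ref{lem:count}, the number of empty convex polygons is then at most
$s(D)-2^{m-2}+4\lceil n/2\rceil<C_\x(n)$, again a contradiction.
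\qed

\appendix

\section{Numeric calculations} \label{sec:numeric}

Lemma~\ref{lem:g}(i) gives $g(\lambda_k)=\gamma^{2^k}$, and so
\begin{equation}\label{eq:lambda}
\lambda_k\leq\gamma^{2^k}\leq\lambda_k+1/\lambda_k .
\end{equation}
For $\lambda_4=677$, this yields $1.5028<\gamma<1.50284$.

\paragraph{Proof of Lemma~\ref{lem:g}(iii).}
We have $g(2)=\gamma^2$ and
\[ g(3)^4=g(101)<101.01<(0.935\cdot 1.5028^3)^4 , \]
which gives the first inequality. For $x\geq 3$, we have
$g(x+1)^2=g((x+1)^2+1)\leq(x+1)^2+\frac{18}{17}$ and $g(x)^2\geq x^2+1$. Therefore
\[
\frac{g(x+1)^2}{g(x)^2}\leq 1+\frac{2x+18/17}{x^2+1}\leq\frac{29}{17}<1.706<(0.87\cdot1.5028)^2 ,
\]
which gives the second.
\qed

\paragraph{Proof of Lemma~\ref{lem:lower}.}
Let $p_1=1$ and $p_r=1+\max_{a+b=r}p_ap_b$. By induction, there is a rooted tree with $r-1$ nodes,
each with at most two children, in which $p_r-1$ subtrees contain the root. For $a,b\geq 3$, join the
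roots of the trees for $a$ and $b$ by an edge. The resulting tree has $a+b-2$ nodes and maximum degree
at most $3$. It has $p_ap_b-1$ subtrees that contain one of the two roots, and at least one other
subtree. Thus $C_\x(a+b)\geq p_ap_b$.

Write $n=r+b$, where $6\leq r\leq 13$ and $b$ is a positive multiple of $8$. The table shows that
$p_r\geq0.952\,\gamma^r$ for even $r$, and $p_r\geq 0.917\,\gamma^r$ for odd $r$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|} \hline
$r$ & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13\\ \hline
$p_r$ & 11 & 16 & 26 & 36 & 56 & 81 & 131 & 183\\ \hline
$\gamma^r\leq$ & 11.53 & 17.32 & 26.02 & 39.11 & 58.77 & 88.32 & 132.73 & 199.47\\ \hline
\end{tabular}
\end{center}
The recurrence gives $p_{a+a'}\geq p_ap_{a'}$ and $p_{2^k}\geq\lambda_k$. By~\eqref{eq:lambda},
$\lambda_k\geq(1-\lambda_k^{-2})\gamma^{2^k}$. Expanding $b$ in binary, we obtain
\[
p_b\geq\Bigl(1-\sum_{k\geq 3}\lambda_k^{-2}\Bigr)\gamma^b
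\geq\Bigl(1-\frac1{676}-\frac{2}{677^2}\Bigr)\gamma^b\geq 0.998\,\gamma^b .
\]
Finally, $0.952\cdot0.998>0.95$ and $0.917\cdot0.998>0.915$.
\qed

\begin{fact}\label{fact:threshold}
We have $(3n-6)\,\gamma^{1-\lceil n/3\rceil}<0.045$ for $n\geq 64$, and
$\binom n2\gamma^{1-\lceil n/3\rceil}<0.045$ for $n\geq 85$.
\end{fact}

\begin{proof}
Put $k=\lceil n/3\rceil$. The first expression is at most $(9k-6)/1.5^{k-1}$, which decreases for
$k\geq 22$ and equals $192/1.5^{21}<0.039$ at $k=22$. The second is at most
$\binom{3k}2/1.5^{k-1}$, which decreases for $k\geq 29$ and equals $3741/1.5^{28}<0.044$ at $k=29$.
\end{proof}

\end{document}
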